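\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}

\title{Slow crack propagation in a regenerating fiber bundle: a proof of self-organized criticality and a bound on the roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the dissipative regenerating fiber bundle, a model of a slow crack in a disordered medium, organizes itself at its critical point. We take stress to be transferred gradually, so that each fiber breaks exactly at its strength. Without dissipation a single load $\sigma_c$ separates a quiescent from an active phase, and as the dissipation $\delta$ vanishes the stationary stress converges to the same $\sigma_c$. This holds in every dimension, for long-range and short-range load sharing. For smooth strength distributions we prove that a planar crack has correlation length exponent at least $3/2$, and roughness exponent at least $1/3$ at all large scales up to $1/\delta$. For the instantaneous transfer used in earlier simulations we prove that both phases exist.
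\end{abstract}

\section{Introduction}

A crack driven slowly through a heterogeneous solid advances in bursts of all sizes, and its front is rough over a wide range of lengths \cite{BB}. Pontuale, Colaiori and Petri \cite{PCP} reproduced this behaviour with the Dissipative Regenerating Fiber Bundle Model (DRFBM), in which broken fibers are replaced and a fraction $\delta$ of the released stress is lost. Their simulations gave a roughness exponent $\zeta\simeq0.35$ below a length proportional to $1/\delta$, and a transition at $\delta=0$. They concluded that dissipation holds the bundle at this transition, as in the picture of self-organized criticality (SOC) of Dickman {\it et al.} \cite{DMVZ}.

A conclusion of this kind can be false. The claim that the stationary density of a dissipative system equals the critical density of the conservative one is known as the density conjecture, and it fails for the deterministic Abelian sandpile \cite{FLW}. It has been proved for activated random walk on the line \cite{HJJ,For}, where much more is now known \cite{HJJM,JJM}, and on the complete graph \cite{JKM}. We know of no proof for a disordered sandpile in two or more dimensions, or with power-law transfer.

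For elastic interfaces the corresponding claim rests on simulations and the renormalization group \cite{KBFR}. Rigorous work has established pinning at small force \cite{DDS,DST,DJ} and criteria for ballistic motion \cite{BT,FI}. The roughness exponent of a crack front was predicted to be $1/3$ \cite{NF,EK}. It was later corrected upwards \cite{CLW}, and simulations give $0.388$ \cite{RK}. Exponents of this Imry--Ma type have been proved for ground states \cite{DEP}. A driven front is not a ground state, however, and we know of no rigorous power-law lower bound on its roughness.

In this paper we prove the density conjecture for the DRFBM in every dimension, together with power-law lower bounds on the roughness and on the correlation length. We depart from \cite{PCP} in one essential respect, described in the next section: stress reaches a fiber gradually instead of all at once. We then construct the critical load from the probability that the front is stopped in a box, and use it to bound the roughness (Theorem \ref{rough}). A separate section shows that this load is a sharp critical point, and the one selected by dissipation (Theorems \ref{soc} and \ref{crit}). Finally we prove that both phases also exist under the original rule (Theorem \ref{both}).

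\section{The model}

Fibers sit on the torus $(\mathbb Z/N\mathbb Z)^d$. Their thresholds $t$ are independent, with a density $p$ whose support lies in $[0,1]$ and contains $1$. The load $u$, equal to the applied strain, increases slowly from zero. When a fiber at $i$ breaks it is replaced, and site $j$ receives a fraction $(1-\delta)K_{ij}$ of the released stress, where $0\le\delta\le1/2$. We take
\[
K_{ij}=\kappa_N|i-j|^{-d-\alpha}\quad(i\ne j),\qquad K_{ii}=0,\qquad \textstyle\sum_jK_{ij}=1,
\]
with $0<\alpha<2$, or else equal sharing among nearest neighbours, in which case we set $\alpha=2$. The planar crack of \cite{PCP} is $d=\alpha=1$.

The front position $z_i$ is the total stress released at $i$. The stresses are therefore
\[
s=u-Lz,\qquad L=1-(1-\delta)K=\delta+(1-\delta)\Lambda,\qquad \Lambda=1-K .
\]
A bar denotes the spatial average, so the bundle stress is $\bar s=u-\delta\bar z$. The bundle is at rest when each $s_i$ is below the current threshold at $i$. Two transfer rules are possible.

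{\it 1) Instantaneous transfer} \cite{PCP}. All overloaded fibers break together, and each releases its whole stress $s_i$.

{\it 2) Gradual transfer.} A fiber releases exactly its threshold, and any excess goes to its successor. This is what happens when stress arrives slowly compared with the time a fiber takes to break. The model is then an automaton of the type used for elastic depinning \cite{Wiese}.

Except in Theorem \ref{both} we use the second rule. The successive positions of site $i$ then form a renewal process $P_i$ with gap density $p$. We take the $P_i$ to be independent stationary renewal processes on $\mathbb R$ and start the front at $z=0$. This changes only the law of the first fiber at each site, and we shall see that it does not affect the stationary state. The current threshold is $g_i(z_i)$, where $g_i(x)\le1$ is the distance from $x$ to the first point of $P_i$ strictly above $x$.

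Call a real profile $v$ a {\it barrier at $i$} if
\[
u-(Lv)_i<g_i(v_i),\quad\text{that is,}\quad u+(1-\delta)(Kv)_i<v_i+g_i(v_i),
\]
and a {\it barrier} if this holds at every site. A barrier at $i$ remains one when it is lowered at other sites. Hence a minimum of several profiles is a barrier at $i$ whenever the profile attaining it at $i$ is one.

The front never crosses a barrier $v\ge0$; this is Middleton's no-passing rule \cite{Mid}. Indeed, the first failure to cross $v$ would take some $z_i$ to $v_i+g_i(v_i)$ while $z\le v$, which the inequality forbids. A front at rest is itself a barrier, so $z$ is the least nonnegative barrier, whatever the order of failures. If there is none, the avalanche never ends and $z\equiv\infty$.

For $\delta>0$ the constant $u/\delta$ is a barrier. Every barrier satisfies $\min v>(u-1)/\delta$, as one sees at its lowest site. So for $u\ge1$ the front is the least of all barriers, and the law of $z-u/\delta$ does not depend on $u$. We call this the stationary state.

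We use one result from renewal theory \cite[Ch.~VII, \S2]{Asm}. If the gaps have a density of bounded support, then conditionally on the points below height $x$, the law of the points above $x+w$ is within $Ce^{-cw}$ of the stationary law in total variation. In particular, drawing the first fibers from $p$, as in \cite{PCP}, leads to the same stationary state as $u\to\infty$.

Throughout, $c$ and $C$ are positive constants that do not depend on $N$, $\delta$ or the length scale considered. Let $\Lambda^\infty$ be the analogue of $\Lambda$ on $\mathbb Z^d$. For a cube $I$ of side $n$, let $0\le\phi_I\le1$ be a bump that equals $1$ on the central half of $I$, vanishes outside $I$, and has second differences $O(n^{-2})$. On the torus we always take $n\le N/2$ and $\delta n^\alpha\le1$. Direct summation gives three estimates:
\begin{itemize}
\item[(K1)] The eigenvalues of $\Lambda$ satisfy $\lambda_q\ge c|q|^\alpha$ for $q\in[-\pi,\pi]^d$.
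\item[(K2)] $|L\phi_I(i)|\le Cn^{-\alpha}(1+\operatorname{dist}(i,I)/n)^{-d-\alpha}$, and likewise for $\Lambda^\infty$.
\item[(K3)] If $0\le v\le w$ and $v=0$ outside $I$, then on $I$ we have $\Lambda v\le\Lambda^\infty v$ and $|Lv-\Lambda^\infty v|\le Cw/n^\alpha$.
\end{itemize}

\section{The arrest of a planar crack}

Let $h$ be a deterministic profile and $I$ a cube of side $n$. We write $B_h(I,w,\sigma)$ for the event that some $v$, with $0\le v\le w$ and $v=0$ outside $I$, satisfies
\[
\sigma-(\Lambda^\infty v)_i<g_i(h_i+v_i)\qquad\text{for all } i\in I .
\]
By (K3), $h+v$ is then a barrier at every site of $I$, provided that $u-Lh+Cw/n^\alpha\le\sigma$ on $I$.

The $P_i$ are independent and stationary, so the probability $b(n,w,\sigma)$ of this event does not depend on $h$. This is the statistical tilt symmetry of depinning \cite{NF}. The function $b$ increases with $w$ and decreases with $n$ and $\sigma$. Events in disjoint cubes are independent. Since the event involves only the strip between $h$ and $h+w+1$, the renewal estimate gives, for $w\ge1$,
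\begin{equation}\label{trials}
\Pr\big(B_{h+3jw}(I,w,\sigma)\text{ fails for all }0\le j<k\big)\le\big(1-b(n,w,\sigma)+Cn^de^{-cw}\big)^k .
\end{equation}
Call $(n,w)$ {\it admissible} if $n\ge8$ and $w\ge C_*\log n$, where $C_*$ is large enough to make $Cn^de^{-cw}\le1/4$.

Barriers can be glued by taking minima, as in \cite{DDS,DST,DJ}. Here we do so at a small cost in load, which allows the gluing to be iterated.

\begin{lemma}\label{glue}
If $(n,w)$ is admissible and $b(n,w,\sigma)\ge1/2$, then for all $m\ge n$ and $k\ge1$
\[
1-b\big(m,\,3kw,\,\sigma-Ckw/n^\alpha\big)\le C(m/n)^d(3/4)^k .
\]
\end{lemma}

\begin{proof}
Cover the cube of side $m$ by the central halves of $C(m/n)^d$ cubes $I$ of side $n$. For each $I$, try the profiles $h=3jw+4kw(1-\phi_I)$ with $0\le j<k$. By (\ref{trials}), outside an event of the stated probability, $B_h(I,w,\sigma)$ occurs for some $j$ in every $I$.

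By (K2), the resulting profile $h+v$ is a barrier on $I$ at load $\sigma-Ckw/n^\alpha$. It is at most $3kw$ on the central half of $I$ and at least $4kw$ outside $I$. So at each site of the large cube, the minimum of these profiles is at most $3kw$ and is attained by one that is a barrier there. Set this minimum to zero outside the large cube.
\end{proof}

We define the critical load by
\[
\sigma_c=\sup\big\{\sigma:\text{ for every }\eta>0,\ b(n,\eta n^\alpha,\sigma)\ge1/2\text{ for infinitely many }n\big\}.
\]
Clearly $\sigma_c\ge0$. Section 5 shows that $0<\sigma_c<1$, by an argument that does not use Section 4.

\begin{lemma}\label{sc}
(a) If $(n,w)$ is admissible and $b(n,w,\sigma)\ge1/2$, then $\sigma\le\sigma_c+C_0w/n^\alpha$.

(b) If $\sigma<\sigma_c$ and $0<\gamma<\alpha$, then $1-b(n,n^\gamma,\sigma)\le C\exp(-cn^{\gamma/2})$.

(c) If $\sigma>\sigma_c$ and $\beta>0$, there is $\eta>0$ such that $b(n,\eta n^\alpha,\sigma)\le\beta$ for all large $n$.
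\end{lemma}

\begin{proof}
Fix $0<\gamma<\alpha$. Choose integers $k$ and $M\le e^k$ with $CM^d(3/4)^k\le1/2$ and $6k\le M^{\gamma/2}$. This is possible because the first condition lets $M$ grow exponentially with $k$. Put $n_j=M^jn$ and $w_j=(3k)^jw$. These pairs remain admissible, and both $w_j/n_j^{\gamma/2}$ and $w_j/n_j^\alpha$ at least halve at each step. Iterating Lemma \ref{glue} gives
\[
b(n_j,w_j,\sigma-2Ckw/n^\alpha)\ge1/2\qquad\text{for all }j ,
\]
which proves (a).

For (b), take $\sigma<\sigma'<\sigma''<\sigma_c$. Start the iteration at load $\sigma''$ from $w=\eta n^\alpha$, with $\eta$ small and $n$ large. By monotonicity, $b(m,m^{\gamma/2},\sigma')\ge1/2$ for all large $m$. Now apply Lemma \ref{glue} once more, with $n=m$ and $k=\lfloor m^{\gamma/2}/3\rfloor$. The loss of load is $O(m^{\gamma-\alpha})$, which tends to zero.

For (c), there is $\eta_0$ with $b(n,\eta_0n^\alpha,\sigma)<1/2$ for all large $n$. A barrier in a cube restricts to a barrier in each of $k^d$ disjoint subcubes of side $\lfloor n/k\rfloor$. Hence $b(n,\eta_0(n/2k)^\alpha,\sigma)\le2^{-k^d}$ for large $n$.
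\end{proof}

We next relate these local events to the front on the torus. Divide the torus into $V$ rectangular cells with sides between $n$ and $2n$, and choose a cube $I$ of side $n$ in each. Let $\|r\|_n$ be the average over cells of the maximum of $|r|$ on the cell. Call $I$ {\it $w$-regular} for $r$ if
\begin{equation}\label{reg}
|r_i|\le w\quad\text{and}\quad\sum_jK_{ij}(|r_j|-w)_+\le w/n^\alpha\qquad\text{for all }i\in I .
\end{equation}

\begin{lemma}\label{local}
At most $CV\|r\|_n/w$ cubes fail to be $w$-regular for $r$. Suppose that $I$ is $w$-regular for $r=z-h$, and put $f=u-Lh$.

(i) If $z$ is a barrier, then $B_{h-w}(I,2w,\min_If-C_1w/n^\alpha)$ occurs.

(ii) If $z$ is the least of all barriers and $k\ge1$, then none of the events $B_{h^j}(I,4w,\max_If+C_1kw/n^\alpha)$ occurs, where
\[
h^j=h+w+12jw-12kw\phi_I,\qquad 0\le j<k .
\]
\end{lemma}

\begin{proof}
At most $V\|r\|_n/w$ cells have $\max|r|>w$. Discard these and the cells touching them. For a remaining cube, the sum in (\ref{reg}) is at most
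\[
Cn^{-\alpha}\sum_{\text{cells }\Gamma}(1+\operatorname{dist}(\Gamma,I)/n)^{-d-\alpha}\max_\Gamma|r| .
\]
The average of this bound over $I$ is at most $C\|r\|_n/n^\alpha$, and Markov's inequality gives the first claim.

For (i), let $v=r+w$ on $I$ and $v=0$ elsewhere. For $i\in I$,
\[
g_i(z_i)>u-(Lz)_i=f_i+\delta w-(Lv)_i+(1-\delta)\sum_{j\notin I}K_{ij}(r_j+w).
\]
The last sum is at least $-w/n^\alpha$ by (\ref{reg}), and (K3) concludes.

For (ii), suppose that one of the events occurs, and let $y=h^j+v$. Define $z'=\min(z,y)$ on $I$ and $z'=z$ elsewhere. Wherever $z'_i=z_i$, the profile $z'$ is a barrier, since $z'\le z$. Outside $I$ we have $y\ge h+w$, so $z'\le y+(|r|-w)_+$ everywhere. At a site of $I$ with $z'_i=y_i$, therefore, (\ref{reg}), (K2) and (K3) give
\[
u-(Lz')_i\le u-(Ly)_i+w/n^\alpha\le f_i+C_1kw/n^\alpha-(\Lambda^\infty v)_i<g_i(y_i).
\]
So $z'$ is a barrier. But at the centre of $I$ we have $y\le h-7w<z$, contradicting the minimality of $z$.
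\end{proof}

\section{The roughness of the crack front}

We measure roughness by the mean max--min width $W_\ell=\E\osc_Iz$, where $I$ is a cube of side $\ell$ and $\osc=\max-\min$. Put
\[
\zeta_0=(2\alpha-d)/3 ,
\]
so that $\zeta_0=1/3$ for the crack. In this section we assume
\begin{center}
(S)\qquad $d<2\alpha$, and $\sqrt p$ is Lipschitz on $[0,\infty)$.
\end{center}
The density $3(1-t)^2$ on $[0,1]$ qualifies. The uniform density does not.

\begin{theorem}\label{rough}
Under (S) there are $c,C>0$ such that the stationary front satisfies
\[
W_\ell\ge c\,\ell^{\zeta_0}
\]
whenever $C\le\ell\le\delta^{-1/\alpha}$ and $(N/\ell)^d\ge C\log(1/\delta)$.
\end{theorem}

The idea is that a front which is too flat would have been stopped earlier by a slightly stronger patch. The gain in strength comes from a change of measure in the manner of Chayes, Chayes, Fisher and Spencer \cite{CCFS}.

\begin{lemma}\label{tilt}
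Under (S), for $0\le\epsilon\le1$ and $w\ge1$,
\[
b\big(n,2w,(1+\epsilon)\sigma\big)\ge b(n,w,\sigma)-C\epsilon\sqrt{n^dw}-Cn^de^{-cw}.
\]
\end{lemma}

\begin{proof}
Dilating all the $P_i$ by $1+\epsilon$ multiplies the height and the load of a barrier by $1+\epsilon$. In the dilated medium, the event on the left therefore has probability at least $b(n,w,\sigma)$.

In either medium this event is determined by the first $Cw$ positive points of each of $n^d$ columns, except with probability $Cn^de^{-cw}$. The dilation changes $\sqrt p$ by $O(\epsilon)$ in $L^2$. The same holds for the density of the first point, whose square root is proportional to $\|\sqrt p(t+\cdot)\|_{L^2(0,\infty)}$ and is thus Lipschitz in $t$. Squared Hellinger distance is subadditive over independent variables, so the two laws of these points differ by at most $C\epsilon\sqrt{n^dw}$ in total variation.
\end{proof}

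\begin{proof}[Proof of Theorem \ref{rough}]
Take $u=1$ and $n=\lfloor\ell/4\rfloor$. Suppose that $W_\ell\le w_0=\eta n^{\zeta_0}$, where $\eta$ will be small and $n$ large. Two touching cells fit in a cube of side $\ell$. So with probability at least $1/2$, the oscillation of $z$ on a pair of touching cells is at most $2w_0$ on average over pairs. Call this event $F$. We show that in fact $\Pr(F)<1/2$.

{\it A short list of profiles.} On each cell, let $h^0$ equal the minimum of $z$, rounded down to a multiple of $w_0$. On $F$, the jumps of $h^0/w_0$ between touching cells are integers whose absolute values sum to at most $CV$. As $0\le z\le1/\delta$, there are at most $(2/\delta)e^{CV}\le e^{C_2V}$ possibilities for $h^0$.

Put $h=\rho*h^0$, where $\rho$ is the bump of a cube of side $n$ centred at the origin, normalized to unit sum. Then $\|z-h\|_n\le Cw_0$. For $f=u-Lh$ we have $\nabla f=-(L\rho)*\nabla h^0$, and $\sum_i|\nabla h^0_i|\le Cn^{d-1}Vw_0$. By (K2), $\|\nabla f\|_n\le Cw_0n^{-1-\alpha}$, so the average of $\osc_If$ over the cubes is at most $Cw_0/n^\alpha$.

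Take $w=Aw_0$, with $A$ a large constant independent of $\eta$. On $F$, at least half of the cubes are then $w$-regular for $z-h$ and have $\osc_If\le w/n^\alpha$.

{\it One cube.} Fix a profile $h$ from the list and a cube with $\osc_If\le w/n^\alpha$. Given $\beta>0$, choose $k$ with $(1-\beta/4)^k\le\beta$. We claim that, for $\eta$ small and $n$ large, the conclusions (i) and (ii) of Lemma \ref{local} hold together with probability at most $\beta$. Put
\[
\sigma=\min_If-C_1w/n^\alpha,\qquad\sigma'=\sigma+C_3kw/n^\alpha,\qquad C_3=2C_1+1 .
\]
The load appearing in (ii) is at most $\sigma'$.

If $b(n,2w,\sigma)\le\beta$, the claim follows from (i). Otherwise we have $b(n,4w,\sigma')\ge\beta/2$. For $\sigma\le\sigma_c/2$ this follows from Lemma \ref{sc}(b), since $kw/n^\alpha\to0$. For $\sigma>\sigma_c/2$, apply Lemma \ref{tilt} with $\epsilon=2C_3kw/(\sigma_cn^\alpha)$. The probability lost is at most
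\[
Ck\,(w^3n^{d-2\alpha})^{1/2}+Cn^de^{-cw}=Ck(A\eta)^{3/2}+o(1),
\]
which is below $\beta/2$ for $\eta$ small and $n$ large. By (\ref{trials}), conclusion (ii) then has probability at most $(1-\beta/4)^k\le\beta$. This proves the claim.

{\it All cubes.} For fixed $h$, the events in different cubes are independent. Summing over $h$ and over sets of at least $V/2$ cubes gives $\Pr(F)\le e^{C_2V}2^V\beta^{V/2}$. This is less than $1/2$ if $\beta$ was chosen small enough.
\end{proof}

For the crack the bound holds up to $\ell=1/\delta$, the cut-off measured in \cite{PCP}. For nearest-neighbour sharing it gives the exponent $(4-d)/3$ in $d\le3$.

\section{The critical transition and the role of dissipation}

We now drop (S), and show that $\sigma_c$ is both the transition point of the conservative bundle and the stress chosen by the dissipative one.

\begin{theorem}\label{soc}
For every $d$, $\alpha$ and $p$ as in Section 2, the following hold.

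(a) If $\delta=0$ and $u<\sigma_c$, then $\limsup_{N\to\infty}\Pr(z_0>x)\le Ce^{-c\sqrt x}$.

(b) If $\delta=0$ and $u>\sigma_c$, then $\Pr(\bar z\le e^{cN^d})\le e^{-cN^d}$ for large $N$.

(c) If $\delta\to0$ and $N\to\infty$ with $N^{-d}\log(1/\delta)\to0$, then
\[
\sup_{u\ge0}\ \E\,\big|\bar s(u)-\min(u,\sigma_c)\big|\to0 .
\]
In particular the stationary stress converges to $\sigma_c$.
\end{theorem}

Part (c) is the analogue of the hockey-stick law of \cite{LS,HJJM}. Its proof, and that of (b), rest on the fact that no state of rest can carry more than $\sigma_c$.

\begin{lemma}\label{none}
For each $\epsilon>0$ there are $c,\delta_0,N_0>0$ with the following property. For $0\le\delta\le\delta_0$, $N\ge N_0$ and any $u$ and $x$, the probability that some barrier $z$ has
\[
0\le s\le1,\qquad x\le\bar z\le x+1,\qquad\bar s\ge\sigma_c+\epsilon
\]
is at most $e^{-cN^d}$.
\end{lemma}

\begin{proof}
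Let $z$ be such a barrier. Looking at its highest and lowest sites gives $0\le u-\delta z_i\le1$ for all $i$. Hence $a=\Lambda z$ satisfies $|a_i|\le2$.

Write $F_q$ for the coefficients of a function $F$ in the real Fourier basis, orthonormal for the spatial average. Applying the one-dimensional Sobolev inequality in each coordinate of a cell gives
\begin{equation}\label{sob}
\|F\|_n^2\le C\sum_q(1+n|q|)^{2d}F_q^2 .
\end{equation}
We shall choose $\eta$ small, then $M$ large, then $n_0$ large. Constants $C$ do not depend on these choices.

{\it Choice of a scale.} With $c$ as in (K1), let
\[
G(y)=(1+y)^{2d}y^{-2\alpha}e^{-2c\eta y^\alpha}\quad\text{for }y>1/M,
\]
and $G(y)=0$ otherwise. The sum $\sum_jG(2^jy)$ is bounded uniformly in $y$, and $\sum_qa_q^2\le4$. So there is $J=J(\eta,M)$ such that one of the scales $n=n_0,2n_0,\dots,2^Jn_0$ satisfies
\begin{equation}\label{scale}
\sum_qG(n|q|)\,a_q^2\le\eta^2 .
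\end{equation}
The scale may depend on $z$. We take $\delta_0=(2^Jn_0)^{-\alpha}$ and $N_0$ much larger than $M2^Jn_0$.

{\it A short list of profiles.} Put $T=\eta n^\alpha\ge1$. The matrices $e^{-\tau\Lambda}$ are stochastic, so
\[
z-e^{-T\Lambda}z=\int_0^Te^{-\tau\Lambda}a\,d\tau
\]
is bounded by $2T$. By (K1), (\ref{sob}) and (\ref{scale}), the modes of $e^{-T\Lambda}z$ with $n|q|>1/M$ together have norm $\|\cdot\|_n$ at most $CT$.

There remain $D\le CV/M^d$ nonzero modes. Round their coefficients towards zero, to multiples $m_qT/\sqrt D$ with $m_q\in\mathbb Z$, and replace the mean by $x$. This defines a profile $h$, and (\ref{sob}) gives $\|z-h\|_n\le CT$.

To count these profiles, put $\theta_q=\eta(n|q|)^\alpha\le1$. Since $\sum_q|q|^{2\alpha}z_q^2\le C$, the Cauchy--Schwarz inequality gives $\sum_q\theta_q|m_q|\le CD$. The number of such integer vectors is at most
\[
e^{CD}\prod_q\sum_{m\in\mathbb Z}e^{-\theta_q|m|}\le e^{CD}\prod_q\frac3{\theta_q}\le(CM^\alpha/\eta)^D ,
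\]
where we used $\sum_q\log(1/(Mn|q|))\le CD$. For $M$ large this is at most $e^V$.

{\it Many cubes are overloaded.} The function $f=u-Lh$ has mean between $\bar s$ and $\bar s+\delta$, and $|f_q|\le|s_q|$ for $q\ne0$. Its mean square is therefore at most $C$. It contains only modes with $n|q|\le1/M$, so by (\ref{sob}) its average oscillation on a cell is at most $C/M$.

For $M$ large, the step function equal to $\min f$ on each cell thus has mean at least $\sigma_c+3\epsilon/4$. By Cauchy--Schwarz, $\min_If\ge\sigma_c+\epsilon/2$ for at least $2\omega V$ cubes, where $\omega=c\epsilon^2$.

Take $w=AT$, with $A$ depending only on $\epsilon$ and so large that all but $\omega V$ cubes are $w$-regular for $z-h$. Suppose that $C_1A\eta\le\epsilon/4$. Lemma \ref{local}(i) then shows that
\[
B_{h-w}(I,\,2A\eta n^\alpha,\,\sigma_c+\epsilon/4)
\]
occurs in at least $\omega V$ cubes.

{\it Union bound.} Choose $\beta$ with $2\beta^\omega\le e^{-2}$. By Lemma \ref{sc}(c), we can choose $\eta$, and afterwards $n_0$, so that each of these events has probability at most $\beta$. For fixed $n$ and $h$ they are independent. Each scale therefore contributes at most $e^V2^V\beta^{\omega V}\le e^{-V}$. There are $J+1$ scales, and $V\ge cN^d$ for each.
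\end{proof}

\begin{proof}[Proof of Theorem \ref{soc}]
(a) Fix $\sigma\in(u,\sigma_c)$. Let $I_j$ be the cube of side $2^j$ centred at the origin, let $w_j=2^{j\alpha/2}$, and let $J$ be the largest index with $2^J\le N/2$.

Cover the torus by the central halves of a bounded number of cubes $I$ of side $2^J$. Glue as in Lemma \ref{glue}, using the profiles $2w_J(1-\phi_I)$. By Lemma \ref{sc}(b), with probability tending to one this yields a barrier $y$ on the whole torus with $0\le y\le w_J$.

We now lower $y$ near the origin. For $j_0\le j\le J$, put
\[
h^j=\sum_{l=j}^J2w_{l+1}(1-\phi_{I_l}).
\]
By (K2), $|\Lambda h^j|\le C2^{-j\alpha/2}$. For $j_0$ large, the event $B_{h^j}(I_j,w_j,\sigma)$ therefore yields a profile $y^j=h^j+v$ that is a barrier on $I_j$ at load $u$.

Outside $I_j$ we have $y^j=2w_{j+1}+h^{j+1}>y^{j+1}$ if $j<J$, and $y^J>y$. So if all these events occur, the minimum of $y$ and the $y^j$ is a nonnegative barrier, and $z_0\le w_{j_0}$. By Lemma \ref{sc}(b) they all occur except with probability $\sum_{j\ge j_0}Ce^{-c\sqrt{w_j}}$, which proves (a).

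(b) At rest $\bar s=u$. Sum the bound of Lemma \ref{none} over the integers $0\le x\le e^{cN^d/2}$, and decrease $c$.

(c) We have $\bar s\le u$, and $\bar z$ lies in an interval of length $1/\delta$. Lemma \ref{none} thus gives $\Pr(\bar s\ge\sigma_c+\epsilon)\le(2+1/\delta)e^{-cN^d}\to0$, uniformly in $u$.

For the lower bound, fix $0\le\sigma<\sigma_c$ and put $\sigma'=\min(u,\sigma)$. Let $y$ be the conservative front at load $\sigma$, in the medium whose origin of heights is moved to $(u-\sigma')/\delta$. Since $y\ge0$ we have $Ly\ge\Lambda y$, so $y+(u-\sigma')/\delta$ is a barrier for the dissipative bundle at load $u$. Hence $u-\delta z_i\ge\max(0,\sigma'-\delta y_i)$, and
\[
\E(\sigma'-\bar s)_+\le\E\min(1,\delta y_0).
\]
The right side does not depend on $u$, and tends to zero by (a). Let $\sigma\uparrow\sigma_c$.
\end{proof}

Some condition relating $\delta$ and $N$ is needed in (c). At fixed $N$ a flat barrier exists at some height for any load below $1$, so the last argument shows that the stationary stress tends to $1$ as $\delta\to0$.

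The next result shows that $\sigma_c$ is a critical point, with a diverging length and a heavy-tailed advance.

\begin{theorem}\label{crit}
Assume (S) and $\delta=0$. There is $c>0$ such that, for all large $n$, all $N\ge2n$ and any cube $I$ of side $n$,
\[
u\ge\sigma_c-cn^{-(d+\alpha)/3}\quad\Longrightarrow\quad\Pr\big(\max_Iz>cn^{\zeta_0}\big)\ge1/4 .
\]
\end{theorem}

\begin{proof}
Let $w=\eta n^{\zeta_0}$. By monotonicity we may take $u=\sigma_c-w/n^\alpha=\sigma_c-\eta n^{-(d+\alpha)/3}$. If $z\le w$ on $I$, then restricting $z$ to $I$ and using (K3) shows that $B_0(I,w,u)$ occurs. So if $\Pr(\max_Iz>w)<1/4$, we have $b(n,w,u)>3/4$.

Apply Lemma \ref{tilt} with $\epsilon=4(C_0+1)w/(\sigma_cn^\alpha)$. The probability lost is $C\eta^{3/2}+o(1)$. For $\eta$ small and $n$ large we obtain
\[
b\big(n,2w,\sigma_c+(2C_0+1)w/n^\alpha\big)\ge1/2 ,
\]
which contradicts Lemma \ref{sc}(a).
\end{proof}

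Define the correlation length $\xi(u)$ as the smallest large $n$ at which the conclusion of Theorem \ref{crit} fails as $N\to\infty$. It is finite below $\sigma_c$ by Theorem \ref{soc}(a), and
\[
\xi(u)\ge c\,(\sigma_c-u)^{-3/(d+\alpha)}\qquad\text{as }u\uparrow\sigma_c .
\]
At $u=\sigma_c$, a union bound over $I$ gives $\liminf_N\Pr(z_0>x)\ge cx^{-d/\zeta_0}$ for large $x$. For the crack these bounds read $\nu\ge3/2$ and $\liminf_N\Pr(z_0>x)\ge cx^{-3}$.

It remains to locate the two phases, which we can do for both transfer rules. Put $\psi_u(t)=\min_{x\ge t}(x^2/2-ux)$, and let $\sigma_->0$ be the zero of the decreasing function $u\mapsto\int\psi_u\,p\,dt$. For uniform thresholds $\sigma_-^3+3\sigma_-=1$, so $\sigma_-\simeq0.322$.

\begin{theorem}\label{both}
Let $\delta=0$. Use either transfer rule, with the first fibers drawn either from $p$ or as in Section 2. For $u<\sigma_-$, the expected number of failures per site is bounded uniformly in $N$. There is $\sigma_+<1$ such that, for $u>\sigma_+$ and large $N$, the probability of coming to rest at load $u$ with $\bar z\le e^{cN^d}$ is at most $e^{-cN^d}$.
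\end{theorem}

\begin{proof}
Let $H(z)=\frac12z\cdot\Lambda z-u\sum_iz_i$. Under either rule, a step of the dynamics at a load not exceeding $u$ adds to $z$ a vector $\Delta$ with $0\le\Delta_i\le u-(\Lambda z)_i$. This changes $H$ by at most
\[
-|\Delta|^2+\tfrac12\Delta\cdot\Lambda\Delta\le-\tfrac12|\Delta|^2 .
\]
Since $H(0)=0$ and $H(z)\ge-u\sum_iz_i$, at all times $\sum(\Delta_i^2/2-u\Delta_i)\le0$, the sum running over all failures so far. A failing fiber releases at least its threshold, so $\sum\psi_u(t)\le0$.

For $u<\sigma_-$ the mean $\mu$ of $\psi_u(t)$ is positive. Let $X_i\ge0$ be the supremum of the partial sums of $\mu/2-\psi_u(t)$ over the successive fibers of site $i$. It has finite mean, because the increments are bounded, independent and of negative drift. The total number of failures is at most $(2/\mu)\sum_iX_i$, which proves the first claim.

Now suppose that the bundle is at rest at a load $u\ge1-\epsilon/2$, with $x\le\bar z\le x+1$. Then $|\Lambda z|\le1$, and at least half of the current thresholds exceed $1-\epsilon$.

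We count the possible vectors $m=\lfloor z\rfloor$. The disjoint unit cubes $m+[0,1)^{N^d}$ lie in the set $\{y:|\Lambda y|\le3,\ |\bar y-x|\le2\}$. The map $y\mapsto\Lambda y+\bar y$ sends this set into a cube of side $10$. Its determinant is $\prod_{q\ne0}\lambda_q\ge e^{-CN^d}$ by (K1). So there are at most $e^{CN^d}$ such vectors.

Fix $m$. At site $i$, draw the thresholds of the replacement fibers born at heights at least $m_i$ from a separate independent list $t_1,t_2,\dots$. This does not change the law of the process. The fiber with threshold $t_{l+1}$ can be born below $m_i+1$ only if $t_1+\dots+t_l<1$. So a current threshold above $1-\epsilon$ with $\lfloor z_i\rfloor=m_i$ requires an event, independent from site to site, of probability at most
\[
\pi(\epsilon)=\Pr(t_{\rm first}>1-\epsilon)+\Pr(t>1-\epsilon)\sum_{l\ge0}\Pr(t_1+\dots+t_l<1).
\]
The series converges, so $\pi(\epsilon)\to0$ as $\epsilon\to0$. For small $\epsilon$, the total probability is at most $e^{CN^d}2^{N^d}\pi(\epsilon)^{N^d/2}\le e^{-N^d}$. Sum over the integers $0\le x\le e^{N^d/2}$.
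\end{proof}

Below $\sigma_c$, the proof of Theorem \ref{soc}(a) gives $\max z\le N^{\alpha/2}$ with probability tending to one. Comparing this and Theorem \ref{soc}(b) with Theorem \ref{both} yields $0<\sigma_-\le\sigma_c\le\sigma_+<1$.

\section{Discussion and summary}

With gradual transfer, the SOC picture that \cite{PCP} drew from simulations is a theorem. The conservative bundle has a single transition, and weak dissipation drives the stress to it and keeps it there. This covers the planar crack with uniform thresholds, and also higher dimensions, such as a two-dimensional fault with a $1/r^3$ kernel. For smooth thresholds the transition is critical. The crack then has $\nu\ge3/2$, and its width grows at least as $\ell^{1/3}$ up to the dissipation length. The exponent $1/3$ lies just below the simulated values $0.35$ \cite{PCP} and $0.388$ \cite{RK}.

Several questions remain open. Instantaneous transfer lacks the no-passing property, and for it we have proved that the two phases exist but not that they meet at one point. We have not treated the transient stress peak seen in \cite{PCP}, which may depend on the law of the first fibers. Our exponent bounds are one-sided and need (S), and the roughness bound concerns the max--min width rather than the root mean square increment. The avalanche exponents are not determined here.

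\end{document}
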